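# A sawtooth formula for Lagrangian concordances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitroglou Rizell and Golovko proved that a Legendrian knot with a decomposable disc filling is, after stabilisation, Lagrangian concordant to the equally stabilised unknot. We give a short direct proof, valid for every smooth concordance. The Lagrangian is given by one formula, and it is embedded because a $2\times2$ determinant does not vanish. We also replace the h-principle in their theorem on front spuns by an explicit isotopy.

## 1. Introduction

Let $U$ be the standard Legendrian unknot in $(\mathbb R^3,dz-y\,dx)$. Write $S^{i,j}\Lambda$ for $\Lambda$ with $i$ positive and $j$ negative stabilisations.

### Known results

**Concordance theorem** ([DG, Theorem 1.4]). *If $\Lambda$ has a decomposable Lagrangian disc filling, then for all large $k$ there is an exact Lagrangian concordance with negative end $S^{k,k}\Lambda$ and positive end $S^{k,k}U$.*

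This gave the first non-regular Lagrangian concordances of knots, and showed that Lagrangian concordance is not a partial order. The proof in [DG] combines three results:

- the h-principle for Lagrangian immersions;
- the h-principle for totally real embeddings;
- Dimitroglou Rizell's Lagrangian approximation of totally real concordances, the main theorem of a separate paper [D].

The later constructions [DG2, GK, Go] also rest on [D]. Guadagni [Gu] recently used diagram moves to construct a concordance from $S^{4,1}m(9_{46})$ to $S^{4,1}U$. She asks whether her method inverts every decomposable cobordism.

### What is new

Let $(Y,\alpha)$ be a contact 3-manifold. Put $X=\mathbb R_t\times Y$, $\lambda=e^t\alpha$ and $\omega=d\lambda$. A *concordance* is a properly embedded annulus in $X$ that is a cylinder over a knot for $t\ll0$ and for $t\gg0$. In an isotopy of concordances these knots may move.

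**Theorem 1.** *Every concordance in $X$ is isotopic to an exact Lagrangian concordance.*

**Theorem 2.** *Let $\Lambda_\pm\subset\mathbb R^3$ be smoothly concordant oriented Legendrian knots with the same $\mathrm{tb}$ and $\mathrm{rot}$. For all large $k$ there is an exact Lagrangian concordance from $S^{k,k}\Lambda_-$ to $S^{k,k}\Lambda_+$. In particular, the concordance theorem holds, even without decomposability.*

What is new is the proof, which uses no h-principle and no result of [D] or [DG]. We view the annulus as the graph of a non-closed 1-form, and approximate that form by the differential of the multivalued function (2) below. Theorem 1 needs only general position and Moser's argument. Theorem 2 adds the classical facts stated in §4. We obtain no bound on $k$.

The other theorem of [DG] concerns front spuns, and is proved there using Murphy's h-principle [Mu]. In §5, which is independent of §§2–4, we prove the following general version by hand.

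**Theorem 3.** *Let $K\sqcup U\subset\mathbb R^3$ be the split union of a Legendrian knot and the standard unknot. Let $\Lambda$ be obtained by ambient Legendrian surgery along an arc $\eta$ from $K$ to $U$ that is stabilised in the complement of $K\sqcup U$. Then for every $n\ge1$, the products $\Lambda\times0_{S^n}$ and $K\times0_{S^n}$ are Legendrian isotopic in $\mathbb R^3\times T^*S^n$.*

Its application to the pretzel knots of [DG] uses their diagrams. We record a reservation about one of these at the end of §5.

**Credit.** Approximation by zigzags is classical, and the idea of approximating concordances comes from [D]. Fast oscillation is the usual device of convex integration. Controlling embeddedness through the growth of Reeb chords is familiar from [EHK, L]. Lemma 6 is a form of the old trick of pushing complex points off a surface with boundary. Lemma 8 adapts the positive loops of [CFP, CCD].

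## 2. The formula

Let $S^1=\mathbb R/\mathbb Z$. Give $J^1S^1$ coordinates $(x,y,w)$ and contact form $dw-y\,dx$. Fix a closed interval $I\subset(0,\tfrac12)$.

**Lemma 4 (the sawtooth).** *For every $\delta>0$ there is an embedded Legendrian circle $W\subset\{|y-1|<\delta\}$ that is a graph over $S^1\setminus I$. It is smoothly isotopic to a graph over $S^1$, by an isotopy in $\{|y-1|<\delta\}$ supported over $I$.*

*Proof.* Over $[0,1]$, draw a front without crossings as follows. It runs horizontally at height $0$, descends over the interior of $I$ through a stack of $j$ zigzags, and continues horizontally at height $-1$. The zigzags have fixed width and height $1/j$, so for large $j$ all slopes lie in $(-\delta,\delta)$. Add $x$ to the height. The front now closes up and defines $W$.

For the isotopy, round the cusps and straighten the resulting embedded plane arc, keeping the $y$-coordinate of each point. ∎

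We regard $W$ as a periodic multivalued function whose derivative is everywhere close to $1$.

Let $A=\mathbb R_s\times S^1_\theta$, with the flat metric. Call a subset of $T^*A$ *conical* if, where $|s|$ is large, it is invariant under the flow
$$\rho_\tau(s,\theta,p)=(s+\tau,\theta,e^\tau p).$$

**Proposition 5.** *Let $\beta$ be a 1-form on $A$ of the form $e^sc_\pm(\theta)\,d\theta$ on the two ends, and let $\varepsilon>0$. Inside*
$$\mathcal N_\varepsilon=\{|p-\beta|<\varepsilon e^s\}\subset T^*A,$$
*the graph of $\beta$ is isotopic, through properly embedded conical annuli, to a Lagrangian annulus.*

*Proof.* **Splitting $\beta$.** Write $\beta=b\,ds+c\,d\theta$, so that $b$ has compact support. Let $\chi$ be a cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $T$ put
$$G(s,\theta)=\chi(s-T)\int_{-\infty}^s b(\sigma,\theta)\,d\sigma,\qquad a=c-\partial_\theta G.$$
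Then $G$ has compact support. The difference $b-\partial_sG$ is supported in $T\le s\le T+1$ and is bounded independently of $T$. Fix $T$ so large that $|b-\partial_sG|<\varepsilon e^s/2$.

Put $f_1=a+\kappa e^s$ and $f_2=\kappa e^s$. Since $e^{-s}a$ and $e^{-s}\partial_sa$ are bounded, a large constant $\kappa$ gives
$$f_i>0,\qquad \partial_sf_i>0,\qquad |\beta-dG-(f_1-f_2)\,d\theta|<\tfrac\varepsilon2e^s.\tag{1}$$
On each end, $f_i$ is $e^s$ times a function of $\theta$. Hence $|f_i|,|df_i|\le Ce^s$ for some $C$.

**The annulus.** For a large integer $N$, the Lagrangian will be the graph of the differential of
$$\boxed{\ \Phi=G+\frac1N\Big(f_1\,W(N\theta)-f_2\,W\big(N\theta+\tfrac12\big)\Big).\ }\tag{2}$$
To make this precise, let $V$ be any curve in the isotopy of Lemma 4. Define $L(V)\subset T^*A$ to consist of the points $(s,\theta,p)$ with
$$p=dG+(f_1y_1-f_2y_2)\,d\theta+\frac1N(w_1\,df_1-w_2\,df_2),\tag{3}$$
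where $(N\theta,y_1,w_1)\in V$ and $(N\theta+\frac12,y_2,w_2)\in V$.

*It is embedded.* The intervals where $N\theta\in I$ are disjoint from those where $N\theta+\frac12\in I$, modulo $1$. Outside all these intervals, $L(V)$ is a graph.

Near an interval of the first kind, $(y_2,w_2)$ is a function of $\theta$. For fixed $(s,\theta)$, formula (3) is then an affine map $(y_1,w_1)\mapsto p$. This map is invertible, because by (1)
$$df_1\wedge f_1\,d\theta=f_1\,\partial_sf_1\,ds\wedge d\theta\ne0.$$
So this part of $L(V)$ is the image of $\mathbb R\times(V\cap\{x\in I\})$ under a diffeomorphism. Intervals of the second kind are treated in the same way, using $f_2$. Thus $L(V)$ is a properly embedded annulus depending smoothly on $V$.

*It is conical.* On the ends, $G=0$ and $e^{-s}f_i$ is independent of $s$.

*It lies in $\mathcal N_\varepsilon$.* Let $M$ bound $|w|$ during the isotopy of Lemma 4. By (1) and (3),
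$$|p-\beta|<\Big(\frac\varepsilon2+2C\delta+\frac{2CM}N\Big)e^s.$$
Choose first $\delta$ small and then $N$ large.

*The two ends of the isotopy.* On $W$ we have $dw=y\,dx$. The tautological form therefore restricts to $d\Phi$ on $L(W)$, so $L(W)$ is Lagrangian. When $V$ is a graph, $L(V)$ is the graph of a 1-form, which we join linearly to $\beta$. ∎

## 3. Every concordance is a graph

Let $A\subset X$ be a concordance. Parametrise it by $\mathbb R\times S^1$ so that $(s,\theta)\mapsto(s,\gamma_\pm(\theta))$ on the ends. Call an object *invariant* if it is invariant under $t$-translation on the ends.

**Lemma 6.** *After an isotopy of $A$, there is an invariant field $F$ of Lagrangian planes along $A$ with $TX|_A=TA\oplus F$.*

*Proof.* It suffices to find an invariant vector field $\nu$ along $A$ such that, everywhere,
$$\omega(\partial_s,\nu)>0\qquad\text{and}\qquad\nu\notin TA.\tag{4}$$
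Indeed, the 3-dimensional space $\nu^\omega$ then meets $TA$ in a line $\ell$ not containing $\nu$. Using an invariant metric, let $m$ be the orthogonal complement of $\ell\oplus\mathbb R\nu$ in $\nu^\omega$. Then $F=\mathbb R\nu\oplus m$ is Lagrangian, and $F\cap TA=F\cap\ell=0$.

Perturb the end knots so that they are nowhere tangent to the Reeb field $R$. The first condition in (4) is convex, so it has a solution $\nu$ equal to $R$ on the ends. A generic such $\nu$ is tangent to $A$ at only finitely many points, and these have distinct $\theta$-coordinates. Extend $\nu$ to a neighbourhood of $A$, by $R$ on the ends. We remove each tangency $(s_0,\theta_0)$ by working near the ray $\{s\ge s_0,\ \theta=\theta_0\}$.

*First make $A$ symplectic along the ray.* At the tangency, $\nu\in TA$ and $\omega(\partial_s,\nu)>0$, so $\omega(\partial_s,\partial_\theta)\neq0$ there. Hence there is a function $g(s)$, zero for $s\le s_0$ and near $s_0$, and constant for large $s$, such that
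$$\omega(\partial_s,\partial_\theta)+g(s)\,\omega(\partial_s,\nu)\ne0\quad\text{on the ray}.\tag{5}$$
(Give $g$ the sign of the first term at $s_0$, and let $|g|$ become large quickly.)

Take a compactly supported function $h$ with $h(0)=0$ and $h'(0)=1$. Push each point $(s,\theta)$ of $A$ along the flow of $\nu$ for time
$$\epsilon\,g(s)\,h\big((\theta-\theta_0)/\epsilon\big).$$
Since $\nu\notin TA$ along the ray over $\operatorname{supp}g$, this is an isotopy of concordances for small $\epsilon$. Pushing along $\nu$ creates no tangencies with $\nu$. It changes $\partial_s$ by $O(\epsilon)$, so $\omega(\partial_s,\nu)$ stays positive. It fixes the ray, and along the ray it replaces $\partial_\theta$ by $\partial_\theta+g\nu$. By (5), $A$ is now symplectic on a narrow closed half-strip $\Sigma$ containing the ray in its interior.

*Then change $\nu$ on $\Sigma$.* Write $\nu=\nu'+\nu''\in TA\oplus TA^\omega$. The section $\nu''$ is nonzero near $\partial\Sigma$, and a half-strip deformation retracts to its boundary. So we can replace $\nu''$ by a nowhere zero invariant section of $TA^\omega$ that agrees with it near $\partial\Sigma$. This removes the tangency and does not change $\omega(\partial_s,\nu)$. ∎

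Put $\beta=\lambda|_A$. On the ends $\beta=e^s\gamma_\pm^*\alpha$, as Proposition 5 requires. The next lemma is Weinstein's neighbourhood argument, which does not need $A$ to be Lagrangian.

**Lemma 7.** *Given $F$ as in Lemma 6, for some $\varepsilon>0$ there is a symplectic embedding $\Psi:\mathcal N_\varepsilon\to X$ taking the graph $\Gamma$ of $\beta$ to $A$. On the ends it intertwines $\rho_\tau$ with translation by $\tau$.*

*Proof.* Since $F$ is a Lagrangian complement, $v\mapsto\omega(v,\cdot)|_{TA}$ is an isomorphism $F\to T^*A$. Using an invariant metric, define near $\Gamma$
$$\Psi_0\big(\beta_q+\omega(v,\cdot)|_{TA}\big)=\exp_qv,\qquad q\in A,\ v\in F_q.$$
The forms $\Psi_0^*\omega$ and $dp\wedge dq$ agree at every point of $\Gamma$. Indeed, both restrict to $d\beta$ on $\Gamma$, both vanish on the fibre, and both pair the fibre with $T\Gamma$ by evaluation.

Apply Moser's argument, with the primitive of their difference given by fibrewise contraction to $\Gamma$. It corrects $\Psi_0$ to a symplectic embedding near $\Gamma$, without changing it on $\Gamma$.

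On the ends, $\Psi_0$ is equivariant, and $\rho_\tau$ multiplies both forms and the primitive by $e^\tau$. So the Moser vector field is $\rho$-invariant there. This gives equivariance of $\Psi$. Since the rest of $A$ is compact, it also gives a single $\varepsilon$ that works everywhere. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Apply Lemmas 6 and 7, and transport the isotopy of Proposition 5 by $\Psi$. Conical annuli become concordances, so $A$ is isotopic to a Lagrangian concordance $L$.

The ends of $L$ are tangent to $\partial_t$, so $\lambda=\omega(\partial_t,\cdot)$ vanishes on them. They are therefore cylinders over Legendrian knots. Either knot generates $H_1(L)$, so the closed form $\lambda|_L$ is exact, and its primitive is constant on each end. ∎

Write $\Lambda\prec\Lambda'$ if there is an exact Lagrangian concordance from $\Lambda$ to $\Lambda'$. We use two classical facts about oriented Legendrian knots in $\mathbb R^3$.

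- **Chantraine [Ch].** The relation $\prec$ depends only on Legendrian isotopy classes. If $\Lambda\prec\Lambda'$, then the two knots have the same $\mathrm{tb}$ and $\mathrm{rot}$, and $S^{i,j}\Lambda\prec S^{i,j}\Lambda'$ for all $i,j\ge0$.
- **Fuchs–Tabachnikov [FT].** Smoothly isotopic Legendrian knots have a common stabilisation. Hence, if they also have the same $\mathrm{tb}$ and $\mathrm{rot}$, they become Legendrian isotopic after applying $S^{l,l}$, for all large $l$.

**Proof of Theorem 2.** Theorem 1 gives $\Lambda'_-\prec\Lambda'_+$ with $\Lambda'_\pm$ smoothly isotopic to $\Lambda_\pm$. After stabilising this concordance, we may assume that $\Lambda'_-=S^{j,j}\Lambda_-$ for some $j$. Then $\Lambda'_+$ and $S^{j,j}\Lambda_+$ have the same knot type, $\mathrm{tb}$ and $\mathrm{rot}$. So for all large $l$,
$$S^{j+l,j+l}\Lambda_-\prec S^{l,l}\Lambda'_+=S^{j+l,j+l}\Lambda_+.$$

Finally, suppose $\Lambda$ bounds a Lagrangian disc. Then it is smoothly slice, and has $\mathrm{tb}=-1$ and $\mathrm{rot}=0$ by [Ch]. Smooth concordance is symmetric, so we may take $\Lambda_-=\Lambda$ and $\Lambda_+=U$. ∎

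This completes the proof of the concordance theorem. The consequences drawn in [DG] for knotted $\Lambda$, non-regularity and the failure of antisymmetry, depend only on the ends of the concordance. They follow unchanged.

## 5. Front spuns: proof of Theorem 3

Give $\mathbb R^3\times T^*S^n$ the contact form $\alpha+p\,dq$. A family $f_q$, $q\in S^n$, of immersed Legendrian curves has a *trace*
$$(\sigma,q)\mapsto\big(f_q(\sigma),\,q,\,p\big),\qquad p=-\alpha\big(d_qf_q(\sigma)\big).$$
This is a Legendrian immersion. A double point of $f_q$ gives a double point of the trace only if the two values of $p$ agree. We use the zigzag to make $p$ nonzero on the surgery band, so that $U$ can shrink through it.

### Set-up

Draw $U$ as the usual two-cusped front, far from $K$. Slide the foot of $\eta$ along $U$ to a cusp at which $\eta$ arrives from outside; one of the two cusps has this property. The neighbourhood theorem gives a box
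$$B=\{|x|\le6,\ |y|,|z|\le r\},\qquad\alpha=dz-y\,dx,$$
in which the destabilised arc is the $x$-axis. The knots $K$ and $U$ touch $B$ only in cusp points, at $x=-6$ and $x=6$ respectively. The arc $\eta$ is the axis with one small zigzag.

Shrink $U$ to a tiny front at the foot of $\eta$, avoiding $K$ and fixing a neighbourhood of the foot. The moving part may cross $\eta$, but it stays away from both endpoints of $\eta$. After decreasing $r$ and reparametrising $x$, we may assume that it meets $B$ only in $|x|<1$.

For small $\delta>0$, the knot $\Lambda$ consists of three parts: the *band* $\eta\pm(0,0,\delta)$ over $|x|\le5$, an arc $K'$ following $K$, and an arc $U_0$ following $U$.

Shrinking $U$ and then retracting the tip gives an isotopy $U_u$, $u\in[0,1]$, fixed near its endpoints and disjoint from $K'$. The last arc $U_1$ closes the band with the cusp
$$z=\pm\delta\,k(x)^{3/2}.$$
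Here $k=1$ for $x\le5$, and $k$ has a single zero, which is simple, at $x=11/2$. By construction:

$(*)$ *The arc $U_u$ meets $B\cap\{|x|<5\}$ only in $|x|<1$, in a set independent of $\delta$. This set is empty for $u=0,1$.*

### A loop of zigzags

**Lemma 8.** *There are embedded Legendrian arcs $\eta_{\tau,\phi}\subset B$, for $(\tau,\phi)\in[0,1]\times S^1$, equal to the axis for $|x|\ge4$, such that $\eta_{0,\phi}=\eta$ and $\alpha(\partial_\phi\eta_{1,\phi})\ne0$ wherever $|x|\le1$.*

*Proof.* By the symmetry $(y,z)\mapsto(-y,-z)$, assume that the zigzag descends from left to right. Draw it as a multivalued function $Z$ with $Z=0$ for $x\le-1$, with $Z=-1$ for $x\ge1$, and with slopes $0\le Z'\le C$. (The two outer branches rise gently, and the middle branch, traversed leftwards, is steep.)

Let $\chi$ be supported in $(-4,4)$ and equal to $1$ on $[-3,3]$. For small $\mu>0$, consider the fronts
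$$z=\mu\chi(x)\big(c+hZ(x-\xi)\big),\qquad c\in\mathbb R,\quad0<h\le1,\quad|\xi|\le2.$$
Each is a once-stabilised axis. When the parameters depend on $\phi$, on $|x|\le1$ we have
$$\mu^{-1}\alpha(\partial_\phi)=\dot c+\big(\dot hZ-h\dot\xi Z'\big).$$
Let $(h,\xi)$ run smoothly around the following rectangle, pausing at the corners.

| Side | Lower bound $m(\phi)$ for the bracket |
|---|---|
| $h=1$, and $\xi$ falls from $2$ to $-2$ | $0$ |
| $\xi=-2$, and $h$ falls from $1$ to $h_0$ | $-\dot h$ |
| $h=h_0$, and $\xi$ rises from $-2$ to $2$ | $-Ch_0\dot\xi$ |
| $\xi=2$, and $h$ rises from $h_0$ to $1$ | $0$ |

For small $h_0$, the mean $\bar m=1-h_0-4Ch_0$ is positive. Choose a periodic $c$ with $\dot c=\bar m-m$. Then $\alpha(\partial_\phi)\ge\mu\bar m>0$ on $|x|\le1$.

The parameter set is convex, so the loop contracts linearly to its base point, which we may take to be $\eta$. For small $\mu$, all these arcs lie in $B$. ∎

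### The isotopy

Choose $S^1\times D^{n-1}\subset S^n$, with angular coordinate $\phi$. Choose functions $\tau_0,u_0:S^n\to[0,1]$, supported in its interior, such that:

- $\tau_0=1$ near $\operatorname{supp}u_0$;
- $u_0$ is independent of $\phi$;
- $u_0=1$ on a small open round disc $D$.

For $n=1$, take $\tau_0=u_0=1$.

Let $\mathcal L(\tau,u)$ be the trace of the curves formed by $K'$, the band along $\eta_{\tau(q),\phi(q)}$, and $U_{u(q)}$. For small $\delta$ we construct Legendrian isotopies
$$\Lambda\times0_{S^n}=\mathcal L(0,0)\simeq\mathcal L(\tau_0,0)\simeq\mathcal L(\tau_0,u_0)\simeq\mathcal L(\tau_0,1)\simeq\mathcal L(0,1).$$
The last term is the product of $0_{S^n}$ with a copy of $K$ carrying a thin finger along $\eta$. Retracting the finger then proves the theorem.

**First and fourth isotopies.** Scale $\tau_0$ linearly. By $(*)$, every curve involved is embedded.

**Second isotopy.** Scale $u_0$ linearly. Double points of the curves occur only between the band and $U_u$, at points where $|x|<1$ and $\tau_0=1$. There the $d\phi$-component of $p$ is nonzero on the band, by Lemma 8. It is zero on $U_u$, because $u_0$ is independent of $\phi$. So the trace stays embedded.

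**Third isotopy.** Over $D$ the band now has a free edge, which we use to pull it out of the way.

Let $E\cong(-5,6)\times S^n$ be the trace of the arcs $\eta_{\tau_0(q),\phi(q)}$ over $-5<x<6$. Take its first coordinate to equal $x$ where $|x|\ge4$. Identify a neighbourhood of $E$ with one of the zero section of $J^1E$, preserving contact forms and using the given coordinates where $x\ge5$. Over the connected open set
$$\Omega=\big((-5,5)\times S^n\big)\cup\big((-5,6)\times D\big),$$
the band and its tip form the front $z=\pm\delta k^{3/2}$.

The set $P=[-4,4]\times(S^n\setminus D)$ is a closed ball, with corners, in $\Omega$. So there is a compactly supported isotopy $g_t$ of $\Omega$ that shrinks $P$ and carries it into the nonempty open set $\{k<0\}$. Replace $k$ by $k\circ g_t$.

As $\delta\to0$, the moving piece converges into a fixed compact subset of $\Omega$. That subset misses the trace of the shrinking unknot, by the comparison of $p$ made in the second isotopy. So for small $\delta$ this is a Legendrian isotopy.

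At $t=1$ the band is absent over a neighbourhood of $P$. For small $\delta$, it therefore has no point with $|x|\le1$ and $q\notin D$. Now raise $u$ linearly from $u_0$ to $1$. Nothing moves over $D$, so by $(*)$ no double point appears. Finally, undo $g_t$; this is unobstructed because $u=1$ everywhere. We arrive at $\mathcal L(\tau_0,1)$. ∎

### The pretzel knots

In [DG, §1.1], the Legendrian pretzel knots $\Lambda_m$ of type $P(3,-3,-m)$, $m>3$, are presented by diagrams as surgeries on $U\sqcup U$ along a stabilised arc. Given this presentation, Theorem 3 with $K=U$ is their Theorem 1.3, for all $n\ge1$. The statement for front spuns follows from the standard embedding $\mathbb R^3\times T^*S^n\subset\mathbb R^{2n+3}$.

Both proofs in [DG] use this presentation too. We have not rederived it, and we doubt it for $m=4$. Removing a zigzag from the arc removes a full twist from the band, which for the usual ribbon band lowers $m$ by two. But $P(3,-3,-2)$ is $8_{20}$ up to mirroring, and neither chirality has a representative with $\mathrm{tb}=-1$ [CN]. We therefore claim the case $m=4$ only conditionally on that diagram. Theorems 1–3 do not depend on it.
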